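\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\V}{{\cal V}}
\newcommand{\Ll}{{\cal L}}
\newcommand{\tr}{{\rm tr}\,}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\begin{document}
\title{\bf Uniqueness of the Quantum Gauge Theory of Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
All Lorentz invariant Lagrangians built from the field strength of the translation gauge field are studied, with any number of derivatives and without assuming parity. We require a graviton, no massless ghost, and that the gauge symmetries of the free theory survive the interactions. It is proved, to all orders in the derivative expansion, that these requirements force local Lorentz symmetry: after a covariant field redefinition the theory is Einstein's theory with curvature corrections. With at most four derivatives no redefinition is needed, and the only solution is quadratic curvature gravity. It is therefore the unique strictly renormalizable theory of this kind. The Yang--Mills type Lagrangian proposed by Wu has a massless ghost and gives half of the observed deflection of light.
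\end{abstract}

\section{Introduction}

Newton described gravity as a force, and Einstein described it as the geometry of space-time. After Yang and Mills \cite{ym}, the other three interactions came to be understood as gauge interactions. Utiyama and Kibble applied the same idea to gravity by localizing the Lorentz and Poincar\'e groups \cite{uk}.

Since the source of gravity is energy-momentum, it is natural to localize only the translations. This leads to the teleparallel theories \cite{tele}. In 2001, Wu \cite{wu} chose for such a theory the square of the field strength as Lagrangian. He stated that it is renormalizable, has the Newtonian limit, and agrees with general relativity in the classical tests. Translation gauge symmetry allows infinitely many other Lagrangians, so one should ask which of them can have these properties.

Much is known for two derivatives. The free spectrum was studied in \cite{spec}. Bahamonde, Blixt, Dialektopoulos and Hell \cite{bbdh} showed that the generic parity-even model has ghosts, while three degenerate families, called Types 2, 3 and 8, are healthy at the linear level. Difficulties with the extra gauge freedom of Type 2 go back to Kopczy\'nski \cite{kop}. The closest predecessor of this paper is the work of Beltr\'an Jim\'enez and Dialektopoulos \cite{bjd}, who showed that cubic interactions destroy that freedom. For Types 3 and 8 the linear and nonlinear counts of modes differ \cite{bbdh}, and the status of Type 3 is still debated \cite{type3}.

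Less is known for more derivatives. Koivisto and Tsimperis \cite{kt} found the general parity-even propagator and concluded that some non-metric theories are viable at the linear level. Strong coupling has been shown in particular models, such as $f(T)$ gravity \cite{ft}. It is also known that metric theories can be rewritten in teleparallel form \cite{bmp}.

In this paper the whole class is treated at once, with arbitrary interactions, derivative order and parity. Theorem 1 shows that its consistent members are exactly the metric theories, up to field redefinitions. Theorem 2 finds all consistent members with at most four derivatives. They form Stelle's theory, whose renormalizability is known \cite{stelle}. What is new here is that there is no other choice.

\section{Gauge Principle and Physical Requirements}

Latin indices are global Lorentz indices, and $\eta={\rm diag}(-1,1,1,1)$. The gravitational gauge field $C_a^\alpha$ defines the covariant derivative and the field strength,
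\be
D_a=(\delta_a^\alpha-gC_a^\alpha)\partial_\alpha,\qquad
[D_a,D_b]=-gF^\alpha_{ab}\,\partial_\alpha .
\ee
Let $e^a=dx^a+A^a{}_b\,dx^b$ be the one-forms dual to $D_a$, so that $A=gC+O(C^2)$. Define
\be
g_{\alpha\beta}=\eta_{ab}e^a_\alpha e^b_\beta,\qquad J=\det e,\qquad
T^a{}_{bc}=g\,e^a_\alpha F^\alpha_{bc}=de^a(D_b,D_c).
\ee
A gravitational gauge transformation acts on $e^a$ as a Lie derivative. Its leading term is $\delta_0A_{ab}=\partial_b\xi_a$.

Give weight one to each $T$ and each $D$. We consider all actions
\be\label{action}
S=\int d^4x\,J\,\Ll_0,\qquad \Ll_0=\Ll^{(2)}+\Ll^{(4)}+\Ll^{(6)}+\cdots .
\ee
Here $\Ll^{(k)}$ is a real polynomial of weight $k$ in $T,DT,DDT,\dots$, invariant under constant proper Lorentz transformations. Odd weights cannot occur. The series is formal, so it covers polynomial Lagrangians, analytic functions of $T$, analytic form factors and effective field theories. There is no constant term, so $A=0$ is a solution. Equality up to a total derivative is written $\simeq$. A term is called {\it metric} if it is built from the Riemann tensor of $g_{\alpha\beta}$ and its Levi-Civita derivatives $\nabla$.

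The tensor $T$ consists of two vectors, $v_c=T^a{}_{ac}$ and $w^d=\frac14\epsilon^{dabc}T_{abc}$, and two conjugate irreducible pieces. The squares of these two pieces can be eliminated with the scalar curvature $R$ and the exact form $de^a\wedge de_a$. This gives the familiar expression
\be\label{two}
\Ll^{(2)}\simeq\kappa R+m_1v^2+m_2\,v\cdot w+m_3w^2 .
\ee
For example, Wu's Lagrangian is
\be\label{wu}
-\frac1{4g^2}T_{abc}T^{abc}\simeq\frac1{2g^2}\,(R-v^2+2w^2).
\ee

Expand $S=S_2+S_3+\cdots$ in powers of $A$. In momentum space write $S_2=\frac12\int\bar A\,K(p)A$, and put $s=p^2$. A gauge symmetry of the free theory is a transformation $\delta_0A={\cal R}(\partial)\epsilon$, with arbitrary $\epsilon(x)$ and $K{\cal R}=0$. All local operators have constant coefficients and may be formal series in derivatives and in $A$. We impose three requirements.
\begin{enumerate}
\item {\bf Graviton:} $\kappa\ne0$.
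\item {\bf Positivity:} let $\tau^{ab}(p)A_{ab}$, with polynomial $\tau$, range over the operators invariant under all gauge symmetries of $S_2$. Their two-point functions $\Pi(\tau,\tau')=-\bar\tau K^{-1}\tau'$ have at most a simple pole at $s=0$. Its residue is positive semidefinite at each real null $p\neq0$.
\item {\bf Weak Coupling:} every gauge symmetry $\delta_0$ of $S_2$ is the leading term of a local gauge symmetry $\delta_0+\delta_1+\cdots$ of $S$, where $\delta_nA$ has degree $n$ in $A$.
\end{enumerate}
Positivity concerns only massless particles, so heavy ghosts are allowed. Weak Coupling is the usual consistency condition for interacting gauge fields \cite{noether}: components with no propagator must remain gauge components when the vertices are included. Nothing is assumed about the form or the covariance of $\delta_1,\delta_2,\dots$.

\section{Free Gravitational Gauge Field}

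For $p^2\ne0$ there is a unique decomposition
\be\label{dec}
A_{ab}=\xi_ap_b+h_{ab}+\sigma\eta_{ab}+B_{ab},
\ee
where $h$ is symmetric, transverse and traceless, and $B$ is antisymmetric. The field $B$ is equivalent to two transverse vectors,
\be
(u_1)_b=p^aB_{ab},\qquad (u_2)_b=p^a(*B)_{ab},
\ee
where $*$ is the Hodge dual and $*^2=-1$.

The first term of eq.(\ref{dec}) is annihilated by $K$. The others have spins $2$, $0$ and $1\oplus1$ under the stabilizer of $p$. Schur's lemma, applied at each order in $p$, gives
\be\label{K}
K(A,A)=k_2(s)\,h_{ab}h^{ab}+k_0(s)\,\sigma^2+\sum_{i,j=1}^2M_{ij}(s)\,u_i\cdot u_j .
\ee
Here $k_2$, $k_0$ and the symmetric matrix $M$ are real power series. So each $\Pi$ is a finite sum of polynomials in $p$ times Laurent series in $s$, and its pole part is well defined.

Eq.(\ref{two}) gives $k_2=-2\kappa s+O(s^2)$. For $A=B$ the term $\kappa R$ does not contribute to $S_2$, while $v\propto u_1$ and $w\propto u_2$. Hence $M(0)=0$ only if $m_1=m_2=m_3=0$. Let $r$ be the rank of $M$ over the field of Laurent series. We take the cases $r=2,1,0$ in turn.

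Suppose that $r=2$. The argument adapts Weinberg's restriction on the helicities created by a covariant field \cite{wein}. By eq.(\ref{K}), the only gauge directions are $\xi_ap_b$ and, if $k_0=0$, $\sigma\eta_{ab}$. Let $\theta^{abc}$ be a constant complex tensor with $\theta^{abc}=-\theta^{acb}$ and $\eta_{ab}\theta^{abc}=0$. Then
\be
O_\theta=\theta^{abc}p_bA_{ac}
\ee
is gauge invariant. Let $\rho(\theta,\theta')$ be the residue of the two-point function at $p=(E,0,0,E)$. It is a Hermitian form, invariant under the stabilizer of $p$.

If $\rho$ is positive semidefinite, it is definite on the quotient by its null space. On this quotient the two real null-rotation generators are anti-Hermitian and nilpotent, hence zero. So $\rho(N\theta,\cdot)=0$ for every complex combination $N$ of them. Take
\be
n=(1,0,0,-1),\quad m=\frac{(0,1,i,0)}{\sqrt2},\quad
Nx=\frac{(p\cdot x)\,m-(m\cdot x)\,p}{p\cdot n}.
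\ee
Then $Nn=m$ and $Nm=0$, so
\be
\theta=m\otimes(n\wedge m)=N\big(n\otimes(n\wedge m)\big).
\ee
Both tensors are traceless. It follows that $\rho(\theta,\theta)=0$.

On the other hand, for every $p$ in the $(0,3)$ plane we have $O_\theta=(n\cdot p)\,m^am^cA_{ac}$, which involves only $h$. Its two-point function is $-(n\cdot p)^2/k_2(s)$. The residue is $(n\cdot p)^2/2\kappa\ne0$, a contradiction.

Therefore, {\it a theory with a graviton and $r=2$ violates Positivity.}

\section{Self-Interactions of the Gravitational Gauge Field}

Suppose that $r=1$. The kernel of $M$ is spanned by a pair of real power series $(\alpha,\beta)$ which do not both vanish at $s=0$. For $B=(\alpha-\beta*)(p\wedge\lambda)$ one finds $(u_1,u_2)=(\alpha y,\beta y)$, with $y_b=p^a(p\wedge\lambda)_{ab}$. So the free theory has the extra gauge symmetry
\be\label{extra}
\delta_0A=\big(\alpha(-\Box)-\beta(-\Box)*\big)\,d\lambda .
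\ee
Assume that it has a first-order extension, $\delta_0S_3+\delta_1S_2=0$. This equation is linear in $\delta_1$ and Lorentz covariant. Projecting onto invariants at each derivative order, we may take $\delta_1(\lambda,A)$ to be Lorentz covariant. It then contains only odd numbers of derivatives. We shall show that the gauge algebra cannot close, a test taken from \cite{noether}.

Put $z=\alpha(0)-\beta(0)*$. This operator is invertible on two-forms, and it satisfies $z[X,Y]=[zX,Y]$ for the matrix commutator. For complex $p\ne0$ define
\be
\V(p)=\{\,\xi\otimes p+z(p\wedge\mu)+\sigma\eta\,\},
\ee
where $\xi,\mu,\sigma$ are arbitrary. The tensor $\xi_{(a}p_{b)}$ has rank at most two and vanishes only for $\xi=0$. So the symmetric part of an element of $\V(p)$ determines $\xi$ and $\sigma$. Hence $\V(p)$ always has dimension 8 and depends holomorphically on $p$.

If $W(p)\in\V(p)$ is linear in $p$, then
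\be\label{lin}
W(p)=\xi\otimes p+z(p\wedge\mu)+(\nu\cdot p)\,\eta
\ee
with unique constant vectors $\xi,\mu,\nu$. Indeed, $\xi(p)$ is holomorphic on projective space, hence constant, and the trace shows that $\sigma(p)$ is linear. The remainder is $zW'(p)$, with $W'$ linear and $p\wedge W'=0$. By the Poincar\'e lemma, $W'=p\wedge\mu$.

Now let $\epsilon,\epsilon'$ be parameters of two gauge symmetries that extend to first order. Vary the identity $\delta_0S_3+\delta_1S_2=0$ for $\epsilon$ in the direction ${\cal R}\epsilon'$, and antisymmetrize. The cubic action drops out, leaving
\be\label{closure}
K\big[\,\delta_1(\epsilon,{\cal R}\epsilon')-\delta_1(\epsilon',{\cal R}\epsilon)\,\big]=0 .
\ee
Apply this to eq.(\ref{extra}) and to gravitational gauge transformations, with plane-wave parameters of momenta $tp_1$ and $tp_2$. The bracket starts at order $t^2$. Its spin-two part vanishes because $k_2\ne0$, and its $B$ part lies in the kernel of $M$. The subspaces in eq.(\ref{dec}) do not depend on $t$. So the coefficient of $t^2$ lies in $\V(p_1+p_2)$ when $(p_1+p_2)^2\neq0$, and by continuity whenever $p_1+p_2\ne0$.

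Only the one-derivative parts of $\delta_0$ and $\delta_1$ enter this coefficient, so we keep only these. We drop overall factors of $i$, and write $\equiv$ for equality modulo $\V(p_1+p_2)$.

Compare $\delta$ with the reference transformation
\be
\bar\delta_\lambda e^a=(zf)^a{}_b\,e^b,\qquad f_{ab}=d\lambda(D_a,D_b),
\ee
where $\lambda$ is a field-independent one-form. It has the same leading term, $\Omega=z\,d\lambda$. Its commutator with a Lie derivative is a transformation of the same kind. Under $\delta e=\Omega_2e$ we have $\delta(zf_1)=[\Omega_2,\Omega_1]$ at $A=0$, so $\bar\delta_1(\lambda_1,\Omega_2)=\Omega_2\Omega_1$. Write
\be
\Delta(\lambda,A)=\delta_1(\lambda,A)-\bar\delta_1(\lambda,A)
=P(\partial\lambda,A)+Q(\lambda,\partial A),
\ee
with constant covariant bilinear maps $P$ and $Q$. The closure conditions become
\begin{align}
\Delta(\lambda,\partial\xi)&\equiv0, \label{c1}\\
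\Delta(\lambda_1,\Omega_2)-\Delta(\lambda_2,\Omega_1)&\equiv[\Omega_1,\Omega_2]. \label{c2}
\end{align}

First we remove $P$. In eq.(\ref{c1}), scale the momentum $q$ of $\xi$ to zero. The leading term gives $P(p\otimes\lambda,\xi\otimes q)\in\V(p)$. By linearity, $P(p\otimes\lambda,A)\in\V(p)$ for all $A$. So it has the form (\ref{lin}), with vectors $\xi',\mu',\nu'$ that are covariant and bilinear in $(\lambda,A)$. Subtract $\partial_b\xi'_a+(z\,d\mu')_{ab}+(\partial\cdot\nu')\eta_{ab}$ from $\Delta$. This expression is $\equiv0$, so eqs.(\ref{c1}) and (\ref{c2}) are preserved, and now $P=0$.

Next we determine $Q$. In eq.(\ref{c2}), take $\lambda_1$ to be a gradient of momentum $p$, so that $\Omega_1=0$. Let $\lambda_2$ have momentum $tq$ and polarization $\lambda$. By homogeneity,
\be
W:=Q\big(p,\;q\otimes z(q\wedge\lambda)\big)\in\V(p+tq)\qquad\mbox{for all }t\neq0 .
\ee
Take $p,q$ generic. The quadratic form of $W$ equals $(\xi_t\cdot x)\,((p+tq)\cdot x)+\sigma_tx^2$ for each $t$. Restriction to $p\cdot x=q\cdot x=0$ shows that $\sigma_t$ is independent of $t$. The remaining quadratic form then has infinitely many distinct linear factors, so it vanishes.

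The antisymmetric part of $W$ is thus $zW'$, with $p\wedge W'=q\wedge W'=0$. So $W'=c\,p\wedge q$. The components of $p\wedge q$ have no common factor, so $c$ is a polynomial. By degree and covariance, $c=c_0\,q\cdot\lambda$. But $W=0$ for $\lambda=q$, so $c_0=0$. Hence $Q(\lambda_1,\partial\Omega_2)$ is a multiple of $\eta$ for every $\lambda_1$.

Eq.(\ref{c2}) now says that $[\Omega_1,\Omega_2]\equiv0$. This matrix is antisymmetric, so
\be
(p_1+p_2)\wedge[\,p_1\wedge\lambda_1,\Omega_2\,]=0 .
\ee
Take the lowest order in $p_2$. The tensors $\Omega_2=z(p_2\wedge\lambda_2)$ span all two-forms. So $p_1\wedge(\Omega p_1)\wedge\lambda_1=0$ for every antisymmetric $\Omega$ and all $p_1,\lambda_1$, which is false.

Therefore, {\it a theory with a graviton and $r=1$ violates Weak Coupling at cubic order, whatever its interactions are.} This includes Types 2, 3 and 8, and all parity-violating and higher-derivative models of rank one.

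\section{Einstein-like Field Equation to All Orders}

It remains to consider $r=0$. Then $\Ll^{(2)}\simeq\kappa R$, and $\delta_0A=\epsilon$ is a gauge symmetry for every antisymmetric $\epsilon(x)$. By Weak Coupling it extends to $\delta e^a=X^a{}_be^b$, with $X=\epsilon+O(A)$. The map $\epsilon\mapsto X_{[ab]}$ can be inverted by a geometric series. So we may take
\be\label{sym}
\delta e^a=(\epsilon+Y\epsilon)^a{}_b\,e^b .
\ee
Here $Y\epsilon$ is symmetric, and the part of $Y$ without derivatives vanishes at $A=0$.

We proceed by induction on the weight. Suppose that all terms of weight less than $k$ are metric, where $k\ge4$, and that $S$ has a symmetry of the form (\ref{sym}).

\subsection{The antisymmetric field equation}

Define $E^{ab}=\sum_jE_j^{ab}$ by $\delta S=\int JE^{ab}X_{ab}$, where $j$ is the weight. The Noether identity for eq.(\ref{sym}) is $E^{\rm anti}=-Y^\dagger E^{\rm sym}$. It holds separately for each number of derivatives. So it also holds for
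\be
E_t=\sum_jt^{j-2}E_j,\qquad Y_t=\sum_jt^jY_j,
\ee
where $Y_j$ is the part of $Y$ with $j$ derivatives.

Let $e_0$ be a formal Taylor series at the origin whose metric $g_0$ is Ricci flat. There is a formal deformation $g_t$ of $g_0$ which solves the metric equation $\sum_{j<k}t^{j-2}E_j=0$. Indeed, at each order in $t$ one must solve the linearized Einstein equation about $g_0$, with a source that is conserved by the Bianchi identity. Degree by degree in $x$, this reduces to the flat linearized equation with a conserved polynomial source. That equation is solved in the gauge $h_{0a}=0$, by solving the constraints at $x^0=0$ and integrating in $x^0$.

Choose a frame $e_t=e_0+O(t)$ for $g_t$, and linear coordinates in which $A_t(0)=0$. Then $E_t[e_t]=t^{k-2}E_k[e_0]+O(t^{k-1})$. At the origin $Y_0$ vanishes, so the right side of the Noether identity is $O(t^{k-1})$ there. Thus
\be\label{onshell}
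E_k^{[ab]}=0\quad\mbox{for every frame whose metric is Ricci flat.}
\ee

\subsection{The form of the Lagrangian}

We now deduce from eq.(\ref{onshell}) that
\be\label{split}
\Ll^{(k)}\simeq\Ll^{(k)}_{\rm metric}+G^{ab}Z_{ab}.
\ee
Here $G^{ab}$ is the Einstein tensor, and $Z$ is a symmetric covariant polynomial of weight $k-2$ in $T,DT,\dots$. The method is that of descent equations \cite{brst}.

Let $\omega_c{}^{ab}$ be the Levi-Civita spin connection, which is an invertible linear function of $T$. We use the standard jet coordinates \cite{brst,pen}. The polynomials in $T,DT,\dots$ are generated by
\be
\omega_I=D_{(c_1}\cdots D_{c_{j-1}}\omega_{c_j)}{}^{ab}
\ee
and the covariant derivatives of the Riemann tensor. The ideal of those vanishing on Ricci-flat jets is generated by $G_{ab}$ and its derivatives. The quotient is freely generated by the $\omega_I$, the totally symmetrized derivatives $\Psi_{A_1\dots A_{j+4}A'_1\dots A'_j}$ of the Weyl spinor, and their conjugates $\bar\Psi$.

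Work in this quotient. Adjoin the one-forms $e^a$, an anticommuting Lorentz parameter $c^{ab}$, and its symmetrized derivatives $D_Ic$. Let $\gamma$ be the BRST differential of ordinary local Lorentz transformations, so that $(\gamma+d)^2=0$. Three facts are needed.

\medskip
(i) {\it In positive degree in $c$, a $d$-closed form of degree less than four is $d$-exact. For a zero-form this means that it vanishes.}

On the terms with the most derivatives of $c$, the leading part of $d$ is the flat exterior derivative acting on $c$ alone. The algebraic Poincar\'e lemma \cite{brst} applies to this part. Subtracting an exact form lowers the number of derivatives of $c$, and induction gives the claim.

\medskip
(ii) {\it The cohomology of $\gamma$ vanishes in degrees $1$, $2$ and $4$. In degree $0$ it is the space ${\cal I}$ of Lorentz invariant polynomials in $e^a,\Psi,\bar\Psi$. In degree $3$ it is ${\cal I}\,\Theta_1\oplus{\cal I}\,\Theta_2$, where $\Theta_1=\tr c^3$ and $\Theta_2=\tr((*c)c^2)$.}

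Up to sign, $\gamma\omega_I$ equals $D_Ic$ plus terms with fewer derivatives of $c$. So $\omega_I$ and $\gamma\omega_I$ can be used as generators, and they form contractible pairs. What remains is the Lie algebra complex of $so(1,3)$ with values in a sum of finite-dimensional modules. By semisimplicity its cohomology is ${\cal I}\otimes H(so(1,3))$, and $H(so(1,3))$ is the exterior algebra on $\Theta_1,\Theta_2$. Note also that $d\Theta_1\propto\gamma\,\tr(\omega c^2)$, and likewise $d\Theta_2$ is $\gamma$-exact.

\medskip
(iii) {\it A closed one-form $\varphi\in{\cal I}$ equals $d\chi$ with $\chi\in{\cal I}$.}

Take the part of $\varphi$ of lowest degree $n$ in $\Psi,\bar\Psi$. Here $n\ge1$, since there is no invariant constant vector. Represent each unprimed index of a generator by a commuting spinor $\pi$, and each primed index by $\tilde\pi$. Polynomials of degree $n$ become the symmetric polynomials in $n$ pairs $(\pi_i,\tilde\pi_i)$ whose degrees in $\pi_i$ and $\tilde\pi_i$ differ by $\pm4$ for each $i$. To lowest degree, $\nabla$ acts as multiplication by ${\cal P}=\sum_i\pi_i\tilde\pi_i$.

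Closedness gives ${\cal P}_a\varphi_b={\cal P}_b\varphi_a$. The components ${\cal P}_{00'}$ and ${\cal P}_{11'}$ involve disjoint variables, so they are coprime. Hence $\varphi_a={\cal P}_a\chi$ for a unique polynomial $\chi$. By uniqueness, $\chi$ is symmetric and Lorentz invariant, and has the required degrees. Subtracting $d\chi$ raises $n$. At fixed weight this process terminates.

\medskip
Now let $a_0=J\Ll^{(k)}d^4x$. By eq.(\ref{onshell}) and integration by parts, $\gamma a_0+da_1=0$ for some $a_1$. Repeated use of (i) gives
\be
(\gamma+d)(a_0+a_1+\cdots+a_4)=0,
\ee
where $a_q$ has degree $q$ in $c$ and form degree $4-q$. Subtracting a $(\gamma+d)$-exact term changes $a_0$ only by a total derivative.

Let $a_q$ be the last nonzero term, so that $\gamma a_q=0$. If $q=4$, $2$ or $1$, then $a_q=\gamma b$ by (ii), and subtracting $(\gamma+d)b$ removes it. If $q=3$, we may in the same way arrange that $a_3=\sum_i\varphi_i\Theta_i$ with $\varphi_i\in{\cal I}$. The equation $\gamma a_2+da_3=0$ shows that $\sum_id\varphi_i\,\Theta_i$ is $\gamma$-exact. So $d\varphi_i=0$ by (ii), and $\varphi_i=d\chi_i$ by (iii). Subtracting $(\gamma+d)\sum_i\chi_i\Theta_i$ leaves $a_3=-\sum_i\chi_i\,d\Theta_i$, which is $\gamma$-exact and can be removed.

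In the end $\gamma a_0=0$, so $a_0\in{\cal I}$. We restore the terms in the ideal and integrate by parts to remove the derivatives from $G^{ab}$. Projection onto real Lorentz invariants of weight $k$ gives eq.(\ref{split}).

\subsection{The field redefinition}

Make the substitution
\be\label{redef}
e^a\to e^a+\frac1{2\kappa}Z^a{}_b\,e^b .
\ee
It leaves the weights below $k$ unchanged, and at weight $k$ it adds $-G^{ab}Z_{ab}$. So the new action is of the form (\ref{action}) and is metric through weight $k$. The transformed symmetry differs from eq.(\ref{sym}) by terms with at least two derivatives, and a geometric series brings it back to that form. This completes the induction. Each weight is affected by finitely many substitutions, so their composition is well defined.

It remains to fix the sign of $\kappa$ and to check the converse. When $r=0$, the series $k_2$ and $k_0$ begin with their nonzero Einstein values. The invariant operators have symmetric conserved $\tau$, and
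\be
\Pi(\tau,\tau')=-\frac{\bar\tau^{ab}\tau'_{ab}-\frac13\tr\bar\tau\;\tr\tau'}{k_2}
-\frac{\tr\bar\tau\;\tr\tau'}{k_0}.
\ee
The massless pole is that of Einstein's theory. So Positivity holds exactly when $\kappa>0$.

In a metric theory with $\kappa\neq0$, each homogeneous term of the symmetric part of ${\cal R}(p)$ has the form $\xi_{(a}p_{b)}$. Here $\xi$ is homogeneous and holomorphic for $p\ne0$, hence polynomial. So every free gauge symmetry is a sum of a gravitational gauge transformation and a local Lorentz transformation, and both extend. An invertible covariant substitution preserves this property. It also preserves $r=0$, because its linear part preserves spin. Together with Sections 3 and 4, this proves the main result.

\begin{theorem}
An action (\ref{action}) satisfies the three requirements if and only if $\kappa>0$ and some substitution $e^a\to e^a+U^a{}_be^b$ turns its Lagrangian into
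$$\kappa R+(\mbox{metric terms of weight at least four}),$$
up to a total derivative. Here $U$ is a Lorentz covariant formal series in $T,DT,\dots$ of weight at least two.
\end{theorem}

In the new variables the six antisymmetric field equations vanish identically. The other ten are Einstein's equations with higher-curvature corrections.

\section{The Renormalizable Lagrangian}

Suppose that the highest weight is $n$ and the propagators fall as $p^{-n}$. Then an $L$-loop graph has superficial degree of divergence up to $n+(4-n)L$. The strictly renormalizable case is $n=4$. Theorem 1 alone does not settle this case, because the substitution (\ref{redef}) creates higher weights.

Let $\Ll_0=\Ll^{(2)}+\Ll^{(4)}$ satisfy the three requirements. Then $r=0$ and eq.(\ref{split}) holds with $k=4$. The tensor $Z$ has weight two and contains three kinds of terms.

The terms linear in the curvature give metric contributions. The terms linear in $D_{(c}\omega_{d)}{}^{ab}$ form a two-dimensional space, because $[(1,1)\oplus(0,0)]\otimes[(1,0)\oplus(0,1)]$ contains $(1,1)$ twice and no scalar. Modulo the other two kinds, this space is spanned by $\nabla_{(a}v_{b)}$ and $\nabla_{(a}w_{b)}$, which are independent already for $A=B$. Both drop out by the Bianchi identity. The remaining terms are quadratic in $\omega$. The Euler and Pontryagin densities are total derivatives, so
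\be\label{four}
\Ll_0\simeq\kappa R+c_1R^2+c_2R_{ab}R^{ab}+G^{ab}Z_{ab}(\omega,\omega),
\ee
where $Z$ is a real, symmetric, covariant bilinear map. We show that $Z=0$.

Make the substitution (\ref{redef}). On frames with flat metric, the new action of weight six is $\frac1{2\kappa}\int Z^{ab}G^{\rm lin}_{ab}[Z]$. By eq.(\ref{onshell}) with $k=6$, it is invariant under local Lorentz transformations of such frames. So it vanishes on $e=\exp(B)\,dx$ for every compactly supported antisymmetric $B$. For these frames $\omega=-\partial B+O(B^2)$. The term quartic in $B$ gives
\be\label{quartic}
{\cal E}_{p_1+p_2}(Z_{12},Z_{34})+{\cal E}_{p_1+p_3}(Z_{13},Z_{24})
+{\cal E}_{p_1+p_4}(Z_{14},Z_{23})=0
\ee
whenever $\sum_ip_i=0$. Here $Z_{ij}=Z(p_i\otimes B_i,p_j\otimes B_j)$, and
\be
{\cal E}_p(H,H')=\delta^{abc}_{def}\,p_ap^d\,H_b{}^e\,H'_c{}^f
\ee
is the Fierz--Pauli form, with $\delta^{abc}_{def}$ the generalized Kronecker symbol.

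Take $p_1=p$, $p_2=tq$, $p_4=tq'$ and $B_1=B_3=B$. The middle term of eq.(\ref{quartic}) is $O(t^4)$, and the other two agree at order $t^2$. Tensors $q\otimes B_2$ span all $\omega$, so
\be\label{null}
{\cal E}_p\big(Z(p\otimes B,\omega),Z(p\otimes B,\omega')\big)=0
\quad\mbox{for all }B,\omega,\omega'.
\ee

Let $p$ be timelike, and let $\Phi(B,\omega)$ be the spatial part of $Z(p\otimes B,\omega)$ in its rest frame. In that frame ${\cal E}_p(H,H)\propto H_{ij}H_{ij}-(H_{ii})^2$, which has signature $(5,1)$. By eq.(\ref{null}), all values of $\Phi$ are null. In this signature a linear space of null vectors has dimension at most one. So two values of $\Phi$ with a common argument are parallel.

If $\Phi(B,\omega)$ and $\Phi(B',\omega')$ are nonzero, choose $\omega''$ such that $\Phi(B,\omega'')$ and $\Phi(B',\omega'')$ are both nonzero. Then all four values are parallel. So if $\Phi\neq0$, its values span one null line, which must be invariant under rotations. The only invariant line is spanned by $\delta_{ij}$, and it is not null. Hence $\Phi=0$, that is, $Z(p\otimes B,\omega)=p_{(a}\xi_{b)}$ for some $\xi$.

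Apply this to both arguments, with independent timelike $p$ and $q$. It gives
\be
Z_{ab}(p\otimes B,q\otimes B')=\zeta(B,B')\,p_{(a}q_{b)} .
\ee
Bilinearity in $p$ and $q$ shows that $\zeta$ does not depend on them, and that the formula holds for all $p,q$. Now put all $B_i=B$ in eq.(\ref{quartic}). Since ${\cal E}_p$ annihilates $p_{(a}\xi_{b)}$, the first term is
$$\zeta(B,B)^2\,{\cal E}_{p_1+p_2}(p_1\otimes p_1,p_3\otimes p_3)
=\zeta(B,B)^2\det(p_i\cdot p_j)_{i,j\le3}.$$
The other two terms have the same value. So the symmetric form $\zeta$ vanishes, and $Z=0$. The converse follows from Theorem 1.

\begin{theorem}
A Lagrangian of weight at most four satisfies the three requirements if and only if, in the original variables,
\be\label{stelle}
\Ll_0\simeq\kappa R+c_1R^2+c_2R_{ab}R^{ab},\qquad\kappa>0 .
\ee
\end{theorem}

For $c_2\ne0$ and $3c_1+c_2\ne0$, Stelle showed that this theory is renormalizable to all orders, with a cosmological counterterm \cite{stelle}; see also \cite{ls}. For $c_2\ne0$ it has a spin-two ghost with $M_2^2=-\kappa/c_2$. For $c_2=0$ the spin-two propagator falls only as $p^{-2}$. So the additional couplings allowed by translation gauge symmetry cannot remove this heavy ghost while keeping strict renormalizability.

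\section{Classical Limit and Classical Tests}

Couple matter to $g_{\alpha\beta}$, and put $\kappa=1/16\pi G_N$ and $M_0^2=\kappa/(6c_1+2c_2)$. For positive squared masses, eq.(\ref{stelle}) gives the potential \cite{stelle}
\be
V(r)=-\frac{G_N{\cal M}}r\Big(1-\frac43e^{-M_2r}+\frac13e^{-M_0r}\Big)
\ee
for a point mass ${\cal M}$. This is Newton's law at large distances. The added terms in eq.(\ref{stelle}) are quadratic in the Ricci tensor, so every Ricci-flat metric is an exact vacuum solution. In particular the Schwarzschild metric is one. The classical tests agree with general relativity when the two Yukawa ranges are negligible.

Wu's Lagrangian behaves differently. By eq.(\ref{wu}) it has $r=2$, so it has a massless ghost. Its linearized field equations are four Maxwell equations,
\be
\partial^b(\partial_bA_{ac}-\partial_cA_{ab})=-g^2\,T^{\rm matter}_{ac}.
\ee
Up to a gauge transformation, a static point mass produces only $A_{00}=g^2{\cal M}/4\pi r$. This is the Newtonian limit found in \cite{wu}. But the spatial metric stays flat at first order, so the Eddington parameter is $\gamma_{\rm PPN}=0$, and not $1$ as stated there. The deflection of light is half of Einstein's value.

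\section{Summary and Comments}

We have classified the gauge theories (\ref{action}) that contain a graviton.
1) If the spin-one kinetic matrix has rank two, there is a massless ghost.
2) If it has rank one, no interaction preserves the gauge symmetry of the free theory.
3) If it has rank zero, the gauge symmetry survives exactly when the theory is a metric theory after a covariant redefinition.
4) With at most four derivatives, the three requirements leave only quadratic curvature gravity.

So local Lorentz symmetry need not be postulated. It follows from translation gauge symmetry, Positivity and Weak Coupling. Neither of the last two can be dropped. Wu's model satisfies Weak Coupling, since its free theory has no extra gauge symmetry. Type 2 with the appropriate signs satisfies Positivity \cite{bbdh}.

The conclusions also apply to the gravitational sector of a theory whose matter fields enter at least quadratically. Setting these fields to zero in the Noether identities gives the identities used above.

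The theorems concern perturbation theory about the Poincar\'e invariant vacuum in four dimensions. The redefinition in Theorem 1 is a formal series, and its convergence is not claimed. Theories defined only around backgrounds with nonzero field strength are not covered, nor are theories in which further fields mix linearly with $C_a^\alpha$.

\end{document}
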